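\documentclass[12pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{a4wide}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbE}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\e}{\mathrm e}
\newcommand{\gep}{\varepsilon}
\newcommand{\gp}{\varphi}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\DeclareMathOperator{\dv}{div}

\title[Large deviations of the currents for arbitrary rates]{Large deviations of the empirical currents for reaction diffusion lattice gases with arbitrary local rates}
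\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the diffusively rescaled symmetric simple exclusion process superposed with a Glauber dynamics whose rate is any non-negative local function. We prove the full large deviation principle for the density, the conservative current and the numbers of creations and annihilations. No concavity, monotonicity or positivity of the rates is assumed. The result holds in every dimension, in any bounded Lipschitz domain surrounded by reservoirs, and from any initial profile. On the torus, it holds if and only if the initial configuration has enough particles and holes for the reactions to start.
\end{abstract}

\maketitle

\section{Introduction}

The macroscopic fluctuation theory \cite{MFT} describes a lattice gas out of equilibrium through the probability of its atypical density and current trajectories. Its mathematical basis is the hydrodynamic large deviation principle, proved for the exclusion process in \cite{KOV} and extended to currents in \cite{BDGJL} and to systems with reservoirs in, among others, \cite{BLM,FLM}. The delicate part is usually the lower bound. A change of measure gives it for regular trajectories, and one must then show that these approximate every trajectory of finite cost.

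\medskip

In the reaction diffusion models of De Masi, Ferrari and Lebowitz \cite{DFL}, particles are also created and annihilated, at macroscopic rates $C(\rho)$ and $A(\rho)$. Their density large deviations were first studied by Jona-Lasinio, Landim and Vares \cite{JLV}. Bodineau and Lagouge \cite{BL} obtained the joint large deviations of the density and of the two currents in an interval with reservoirs. Their general lower bound \cite[Theorem 2.6]{BL} requires $A$ and $C$ to be concave and monotone, and they expected concavity to be unnecessary. Landim and Tsunoda \cite{LT} removed monotonicity for the density on the one-dimensional torus, with strictly positive microscopic rates. They kept concavity, which is also assumed in \cite{FLT}. To our knowledge the full lower bound has not been proved without it.

Concavity is a real restriction. For the nearest neighbour Ising type rate with parameter $g\in[0,1]$ one has
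$$
C(\rho)=(1-\rho)[1+g(2\rho-1)]^2,\qquad A(\rho)=\rho\,[1-g(2\rho-1)]^2 .
$$
These functions are concave only for $g\le 1/2$, whereas $C-A$ is bistable exactly for $g>1/2$. Autocatalytic rates such as $C(\rho)=\rho^2(1-\rho)$ are excluded as well.

\medskip

We prove the large deviation principle for every non-negative local rate. We also allow any dimension, any bounded Lipschitz domain and any deterministic initial profile, and we count creations and annihilations separately, as is done in \cite{PR} for reaction networks without spatial structure. On the torus the principle can fail, because a configuration may contain too few particles for any creation to occur, or too few holes for any annihilation. We show that this is the only obstruction.

\medskip

The lower bound rests on three arguments. First, $A$ and $C$ are homogeneous polynomials in $(\rho,1-\rho)$ with non-negative coefficients, and this makes the rate function convex up to a small error. Second, we never mollify a trajectory. We truncate its reaction fluxes and solve an auxiliary equation whose reaction term is monotone by construction and which keeps the density away from $0$ and $1$. The $L^1$ contraction argument of \cite{LMS,FLM,BL} then applies whatever $A$ and $C$ are. Third, on the torus, we show that a bounded number of particles can produce a small macroscopic density at a negligible cost. A finite dimensional counterpart of this escape problem is treated in \cite{AAPR}. The rest of the proof follows the scheme of \cite{KOV,KL,BDGJL,BL}. We give it in full, since the published estimates do not cover our setting.

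Section \ref{sec:results} contains the model and the statements, and Section \ref{sec:local} the local equilibrium estimates. Sections \ref{sec:upper} and \ref{sec:lower} are devoted to the upper and lower bounds. The contractions to the net currents and to the density are computed in Section \ref{sec:density}. Two lemmas on weak solutions are proved in the Appendix.

\section{Notations and Results}
\label{sec:results}

\subsection{The microscopic dynamics and notations}

Fix $d\ge1$ and $T>0$. We treat two geometries together.
\begin{itemize}
\item {\it Reservoirs.} $\Omega\subset\bbR^d$ is a bounded Lipschitz domain and $\Lambda_N=\bbZ^d\cap N\bar\Omega$. The set $\partial\Lambda_N$ consists of the sites of $\Lambda_N$ with a neighbour outside $\Lambda_N$. The reservoir density is a smooth function $b:\bbR^d\to[b_0,1-b_0]$, with $b_0>0$.
\item {\it Torus.} $\Omega=\bbR^d/\bbZ^d$, $\Lambda_N=(\bbZ/N\bbZ)^d$, $\partial\Lambda_N=\emptyset$ and $b\equiv b_0=1/2$. In this case $H^1_0(\Omega)$ means $H^1(\Omega)$.
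\end{itemize}
Sums over $e$ run over the edges $e=(x,y)$, $y=x+\mathbf e_i$, with both ends in $\Lambda_N$. For $\eta\in\{0,1\}^{\Lambda_N}$, the configuration $\eta^e$ is obtained by exchanging $\eta(x)$ and $\eta(y)$, and $\eta^x$ by flipping $\eta(x)$. The translate by $x$ of a local function $\psi$ is written $\psi_x$, and $b_x=b(x/N)$.

Let $B_\ell=[-\ell,\ell]^d\cap\bbZ^d$. The Glauber rate is an {\it arbitrary} function $c:\{0,1\}^{B_M}\to[0,\infty[$. It acts on $\Lambda_N^\circ=\{x:\ x+B_{M+1}\subset\Lambda_N\}$. Given numbers $a^N_x\ge a_0>0$, the generator is
\begin{align*}
L_Nf(\eta)={}&\frac{N^2}{2}\sum_e\big[f(\eta^e)-f(\eta)\big]+\sum_{x\in\Lambda_N^\circ}c_x(\eta)\big[f(\eta^x)-f(\eta)\big]\\
&+N^2\sum_{x\in\partial\Lambda_N}a_x^N\big[(1-b_x)\eta(x)+b_x(1-\eta(x))\big]\big[f(\eta^x)-f(\eta)\big].
\end{align*}
The model of \cite{BL} is the case $\Omega=\,]-1,1[$, $b(\pm1)=\beta_\pm/(1+\beta_\pm)$, $a^N_{\pm N}=(1+\beta_\pm)/2$. We write $\p^N_\eta$ for the law of the process started from $\eta$.

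Set $c^+=c\,(1-\eta(0))$, $c^-=c\,\eta(0)$, $\bar c=1+\max c$ and $D=(2M+1)^d$. If $\nu_\alpha$ is the Bernoulli measure of density $\alpha$, the macroscopic coefficients are
$$
C(\alpha)=\nu_\alpha(c^+),\qquad A(\alpha)=\nu_\alpha(c^-),\qquad\sigma(\alpha)=\alpha(1-\alpha).
$$
Both $A$ and $C$ have the form
\begin{equation}\label{bernstein}
\sum_{i=0}^D\lambda_i\,\alpha^i(1-\alpha)^{D-i},\qquad\lambda_i\ge0 .
\end{equation}
Thus each of them is either identically zero or positive on $]0,1[$. Moreover $A(\alpha)\le\bar c\,\alpha$ and $C(\alpha)\le\bar c\,(1-\alpha)$. The letter $\kappa$ denotes positive constants, independent of $N$, which may change from line to line.

\medskip

Let $Q_t(e)$ be the net number of particles that have crossed $e=(x,x+\mathbf e_i)$ in the direction $\mathbf e_i$ up to time $t$. Let $K^+_t(x)$ and $K^-_t(x)$ be the numbers of creations and annihilations at $x$ due to the Glauber dynamics. We study $X^N=(\rho^N,Q^N,K^{+,N},K^{-,N})$, where
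$$
\rho^N_t=\frac1{N^d}\sum_x\eta_t(x)\delta_{x/N},\quad
Q^N_t=\frac1{N^{d+1}}\sum_eQ_t(e)\,\mathbf e_i\,\delta_{x/N},\quad
K^{\pm,N}_t=\frac1{N^d}\sum_xK^\pm_t(x)\delta_{x/N}.
$$
Let $\cM$ be the space of signed measures on $\bar\Omega$, with total variation norm $\|\cdot\|$. Let $\cM_0$ be the set of {\it profiles}, that is, of measures with a density taking values in $[0,1]$. We identify a profile with its density. The space $\cE$ of weakly c\`adl\`ag paths $[0,T]\to\cM^{d+3}$ is endowed with the seminorms
$$
|X|_\Gamma=\sup_{t\le T}\ \sup_{\gp\in\Gamma}|\bra X_t,\gp\ket|,\qquad\Gamma\text{ a compact subset of }C(\bar\Omega).
$$
This topology is finer than the Skorohod topologies of \cite{BL,LT}, so our results hold in those too. When $\Gamma=\{\|\gp\|_\infty+{\rm Lip}(\gp)\le1\}$ we write $|X|_*=\sup_t\|X_t\|_*$. Since Lipschitz functions are dense in $C(\bar\Omega)$, the norm $|\cdot|_*$ metrizes the topology on each set $\{\sup_t\|X_t\|\le a\}$. Measurability refers to the $\sigma$-field generated by the coordinates. Neighbourhoods are always chosen of the form $\{Y:|Y-X|_\Gamma<\gep\}$, and these are measurable.

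\subsection{The results}

We abbreviate $\int_0^Tdt\int_\Omega dx$ by $\iint$. Let $\cA$ be the set of $X=(\rho,Q,K^+,K^-)\in\cE$ with the following properties.
\begin{itemize}
\item {\it Energy condition.} $\rho_t\in\cM_0$ for all $t$, and $\rho-b\in L^2([0,T],H^1_0(\Omega))$.
\item {\it Absolute continuity.} $Q_t=\int_0^tj_s\,ds$ and $K^\pm_t=\int_0^tk^\pm_s\,ds$, for integrable functions $j,k^\pm$ on $[0,T]\times\Omega$.
\item {\it Conservation law.} For all $t$ and all $\gp\in C_c^\infty(\Omega)$,
\begin{equation}\label{conservation}
\bra\rho_t-\rho_0,\gp\ket=\bra Q_t,\nabla\gp\ket+\bra K^+_t-K^-_t,\gp\ket .
\end{equation}
\end{itemize}
For $a\ge0$ put $\Theta(k|a)=\sup_{g\in\bbR}\{kg-a(\e^g-1)\}$, which equals $k\log(k/a)-k+a$ when $k,a>0$. With the conventions $0/0=0$ and $x/0=\infty$ for $x>0$, let
$$
\cL(\alpha,m,k^+,k^-)=\frac{|m|^2}{2\sigma(\alpha)}+\Theta\big(k^+|C(\alpha)\big)+\Theta\big(k^-|A(\alpha)\big).
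$$
The rate function is
\begin{equation}\label{I0}
I_0(X)=\iint\cL(\rho,m,k^+,k^-),\qquad m=j+\tfrac12\nabla\rho,
\end{equation}
for $X\in\cA$, and $I_0(X)=\infty$ otherwise. For a profile $\gamma$, let $I(X|\gamma)=I_0(X)$ if $\rho_0=\gamma$, and $I(X|\gamma)=\infty$ otherwise. A sequence of configurations $\eta^N$ is {\it associated with} $\gamma$ if its empirical density converges weakly to $\gamma$.

\begin{thm}\label{thm:upper}
The function $I_0$ is lower semicontinuous and has compact level sets. If $\eta^N$ is associated with $\gamma\in\cM_0$, then for every measurable $B\subset\cE$,
$$
\limsup_{N\to\infty}\frac1{N^d}\log\p^N_{\eta^N}\big[X^N\in B\big]\le-\inf_{X\in\bar B}I(X|\gamma).
$$
\end{thm}

Let $p_+$ be the least number of particles in a pattern $\xi\in\{0,1\}^{B_M}$ with $c^+(\xi)>0$. Let $p_-$ be the least number of holes in a pattern with $c^-(\xi)>0$. If there is no such pattern, the corresponding number is set to $0$. A configuration on the torus is {\it trapped} if it has fewer than $p_+$ particles or fewer than $p_-$ holes. The next theorem is our main result.

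\begin{thm}\label{thm:lower}
Let $\eta^N$ be associated with $\gamma\in\cM_0$. In the presence of reservoirs, for every measurable $B\subset\cE$,
\begin{equation}\label{lower}
\liminf_{N\to\infty}\frac1{N^d}\log\p^N_{\eta^N}\big[X^N\in B\big]\ge-\inf_{X\in{\rm int}\,B}I(X|\gamma).
\end{equation}
On the torus, \eqref{lower} holds for every measurable $B$ if and only if $\eta^N$ is trapped for only finitely many $N$.
\end{thm}

The condition on the torus is automatically satisfied if $c>0$, or if $\gamma$ is neither $0$ nor $1$ identically. There is no exception either for the initial laws used in \cite{BL}.

\begin{thm}\label{thm:product}
In either geometry, let $\eta_0$ have the Bernoulli product law with marginals $\gamma(x/N)$, where $\gamma:\bar\Omega\to\,]0,1[$ is continuous. Then $X^N$ satisfies the large deviation principle at speed $N^d$ with the good rate function
$$
I_0(X)+h_\gamma(\rho_0),\qquad h_\gamma(\rho_0)=\int_\Omega\Big(\rho_0\log\frac{\rho_0}{\gamma}+(1-\rho_0)\log\frac{1-\rho_0}{1-\gamma}\Big).
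$$
\end{thm}

\begin{rem}
We check in Section \ref{sec:density} that the contractions of $I_0$ to $(\rho,Q,K^+-K^-)$ and to $\rho$ are the functionals of \cite{BL} and \cite{LT}. Hence \cite[Theorem 2.6]{BL} holds without its assumptions {\bf (L1)} and {\bf (L2)}, and \cite[Theorem 2.5]{LT} holds without concavity.
\end{rem}

\section{Modified dynamics and local equilibrium}
\label{sec:local}

All the estimates of this section are uniform in the initial configuration $\eta$.

\subsection{The modified dynamics}

Let $E$ be a vector field and $G=(G^+,G^-)$ a pair of functions, all smooth on $[0,T]\times\bar\Omega$ (that is, restrictions of smooth functions). For $e=(x,y)$ with $y=x+\mathbf e_i$, put $E_e(s)=E_i(s,x/N)$. Define
$$
[Q,E]=\bra Q_T,E_T\ket-\int_0^T\bra Q_s,\partial_sE_s\ket\,ds,\qquad
\Xi(\rho,E)=\iint\dv(bE)-\int_0^T\bra\rho_s,\dv E_s\ket\,ds,
$$
and define $[K^\pm,G^\pm]$ in the same way as $[Q,E]$. These expressions are continuous on $\cE$. Under the energy condition, $\Xi(\rho,E)=\iint\nabla\rho\cdot E$.

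Multiply the rate of the exchange across $e$ by $\exp\{(\eta(x)-\eta(y))E_e/N\}$, and the rates $c_x^\pm$ by $\exp G^\pm(s,x/N)$. The law of the resulting dynamics has density
\begin{equation}\label{density}
Z^{E,G}=\exp\Big\{N^d\Big([Q^N,E]+\sum_\pm[K^{\pm,N},G^\pm]\Big)-\int_0^TR_N(s)\,ds\Big\}
\end{equation}
with respect to $\p^N_\eta$, where
\begin{align*}
R_N={}&\frac N2\sum_e(\eta(x)-\eta(y))E_e+\frac14\sum_e(\eta(x)-\eta(y))^2E_e^2\\
&+\sum_\pm\sum_{x\in\Lambda_N^\circ}c_x^\pm\big(\e^{G^\pm(s,x/N)}-1\big)+O(N^{d-1}).
\end{align*}
To treat the first sum, extend $\eta(x)-b_x$ by zero outside $\Lambda_N$ and sum by parts. This gives
\begin{multline}\label{parts}
N^{1-d}\int_0^T\sum_e(\eta_s(y)-\eta_s(x))E_e\,ds\\
=\Xi(\rho^N,E)+N^{1-d}\int_0^T\sum_{x\in\partial\Lambda_N}\beta_x(s)(\eta_s(x)-b_x)\,ds+o(1),
\end{multline}
with deterministic coefficients $|\beta_x|\le2d\|E\|_\infty$. Since $\Omega$ is Lipschitz, at most $\kappa rN^d$ sites lie within macroscopic distance $r\ge1/N$ of $\partial\Omega$. In particular $|\partial\Lambda_N|\le\kappa N^{d-1}$, and the expression in \eqref{parts} is bounded. Therefore $(Z^{E,G})^2\le\e^{\kappa N^d}Z^{2E,2G}$, and by the Cauchy--Schwarz inequality, for every event $B$,
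\begin{equation}\label{CS}
\bbE^N_\eta\big[Z^{E,G}1_B\big]\le\e^{\kappa N^d}\,\p^N_\eta[B]^{1/2}.
\end{equation}

\subsection{A Feynman--Kac bound}

In what follows $u\ge0$ is a function on $\{0,1\}^{\Lambda_N}$ with $\|u\|_2^2=\sum_\eta u(\eta)^2=1$, and $\mu_u$ is the probability measure $u^2$. With $u^e(\eta)=u(\eta^e)$, set
$$
\cD(u)=\frac14\sum_e\|u-u^e\|_2^2+a_0\sum_{x\in\partial\Lambda_N}\cD_x(u),
$$
$$
\cD_x(u)=\sum_{\eta:\,\eta(x)=1}\Big(\sqrt{1-b_x}\,u(\eta)-\sqrt{b_x}\,u(\eta^x)\Big)^2 .
$$
Factoring differences of squares and using the Cauchy--Schwarz inequality, we get
\begin{equation}\label{onebond}
|\mu_u(\eta(y)-\eta(x))|\le\|u-u^e\|_2,\qquad|\mu_u(\eta(x)-b_x)|\le\cD_x(u)^{1/2},
\end{equation}
for $e=(x,y)$ and for $x\in\partial\Lambda_N$ respectively.

\begin{lem}\label{lem:FK}
There is $\kappa_0$ such that, for $t\le T$, numbers $|h_e|\le1$ and functions $W_s(\eta)$ continuous in $s$,
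\begin{multline*}
\log\bbE^N_\eta\exp\Big\{\sum_eh_eQ_t(e)+\int_0^tW_s(\eta_s)\,ds\Big\}\\
\le\kappa_0N^d+\kappa_0\,tN^2\sum_eh_e^2+\int_0^t\sup_u\big\{\mu_u(W_s)-N^2\cD(u)\big\}\,ds .
\end{multline*}
\end{lem}

\begin{proof}
Let $\nu$ be the product measure with marginals $b_x$. Let $L^h$ be obtained from $L_N$ by multiplying each term $f(\eta^e)$ by $\exp\{(\eta(x)-\eta(y))h_e\}$. The expectation is the value at $\eta$ of the solution of the backward equation for $L^h+W_s$ with final condition $1$. Since $\nu(\eta)\ge\e^{-\kappa N^d}$, it suffices to control the growth of the $L^2(\nu)$ norm of this solution. We therefore bound $\nu(fL^hf)$ for $f=u/\sqrt\nu$.

Put $\lambda_x=\log\frac{b_x}{1-b_x}$. After symmetrizing under $\eta\mapsto\eta^e$, the contribution of the edge $e$ is
$$
\frac{N^2}2\Big\{\sum_\eta u\,u^e\cosh\Big[(\eta(x)-\eta(y))\Big(h_e+\frac{\lambda_x-\lambda_y}2\Big)\Big]-1\Big\}.
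$$
As $\sum uu^e=1-\frac12\|u-u^e\|_2^2$ and $|\lambda_x-\lambda_y|\le\kappa/N$, this is at most $-\frac{N^2}4\|u-u^e\|_2^2+\kappa(N^2h_e^2+1)$. The reservoir at $x$ is reversible for $\nu$ and contributes $-N^2a_x^N\cD_x(u)$. Each Glauber term contributes at most $\kappa\sum_\eta u(\eta)u(\eta^x)\le\kappa$.
\end{proof}

\subsection{Local equilibrium}

Fix a smooth even probability density $\iota$ supported in $[-1,1]^d$, and let $\iota_\gep=\gep^{-d}\iota(\cdot/\gep)$. For large $\ell$, let $w_\ell$ be the probability on $B_\ell$ proportional to $\iota(\cdot/\ell)$, and set $\bar\eta^\ell(x)=\sum_yw_\ell(y)\eta(x+y)$. For a local function $\psi$, write $\tilde\psi(\alpha)=\nu_\alpha(\psi)$. The next lemma is a quantitative form of the moving particle argument of \cite{KOV}.

\begin{lem}\label{lem:static}
There is $\kappa=\kappa(\psi)$ such that, for $\kappa\le\ell<N/2$ and all $u$,
$$
\sum_{x:\,x+B_\ell\subset\Lambda_N}\Big|\mu_u\Big(\psi_x-\tilde\psi(\bar\eta^\ell(x))\Big)\Big|\le\kappa\Big(\ell N^{d/2}\cD(u)^{1/2}+N^d\ell^{-d}\Big).
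$$
\end{lem}

\begin{proof}
By linearity we may take $\psi=\eta(z_1)\cdots\eta(z_n)$ with distinct $z_i$. Then $\tilde\psi(\bar\eta^\ell(x))$ is the average of $\prod_i\eta(x+y_i)$ over independent $y_i$ with law $w_\ell$. Except with probability $O(\ell^{-d})$, the $2n$ points $y_i,z_i$ are distinct. In that case let $\pi$ be the product of the transpositions of $x+z_i$ and $x+y_i$. We have
$$
\Big|\mu_u\Big(\prod_i\eta(x+z_i)-\prod_i\eta(x+y_i)\Big)\Big|\le\sum_\eta|u^2-(u\circ\pi)^2|\le2\|u-u\circ\pi\|_2 .
$$
Join $z_i$ to $y_i$ by a path of at most $2d\ell$ edges in $B_\ell$. The $i$-th transposition is a product of exchanges along the translate of this path by $x$, each edge being used at most twice. Permutations are isometries for $\|\cdot\|_2$, so $\|u-u\circ\pi\|_2$ is at most the sum of $\|u-u^e\|_2$ over these exchanges. Summing over $x$ gives at most $\kappa\ell\sum_e\|u-u^e\|_2\le\kappa\ell N^{d/2}\cD(u)^{1/2}$.
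\end{proof}

For a path $X$ with $\rho_t\in\cM_0$ for all $t$, define
\begin{gather*}
\cH_\rho(E,G)=\iint\Big\{\tfrac12\sigma(\rho)|E|^2+C(\rho)(\e^{G^+}-1)+A(\rho)(\e^{G^-}-1)\Big\},\\
J_{E,G}(X)=[Q,E]+[K^+,G^+]+[K^-,G^-]+\tfrac12\Xi(\rho,E)-\cH_\rho(E,G).
\end{gather*}

\begin{prop}\label{prop:local}
Fix such a path $X$, smooth $E,G$, and $\delta,L>0$. There is a neighbourhood $\cU$ of $X$ such that, for large $N$,
$$
\p^N_\eta\Big[X^N\in\cU,\ \big|N^{-d}\log Z^{E,G}-J_{E,G}(X)\big|>\delta\Big]\le\e^{-LN^d}.
$$
The same bound holds for the difference between the left side of \eqref{parts} and $\Xi(\rho,E)$.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:FK} with $h=0$ and $W=\pm\lambda N\sum_{\partial\Lambda_N}\beta_x(\eta(x)-b_x)$. By \eqref{onebond}, the supremum over $u$ is at most $\kappa\lambda^2N^{d-1}$. Since $\lambda$ is arbitrary, Chebyshev's inequality shows that the boundary term in \eqref{parts} exceeds any given $\delta'>0$ in absolute value only with superexponentially small probability. This proves the last assertion.

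Next, for a continuous function $\gp$ take
$$
W=\pm\frac1\gep\sum_{x:\,x+B_{\gep N}\subset\Lambda_N}\gp(s,x/N)\big[\psi_x-\tilde\psi(\bar\eta^{\gep N}(x))\big].
$$
By Lemma \ref{lem:static}, the supremum over $u$ is at most $\kappa N^d+O_\gep(1)$, with $\kappa$ independent of $\gep$. Hence, for large $N$, the error made by replacing $\psi_x$ with $\tilde\psi(\bar\eta^{\gep N}(x))$ in a space-time average exceeds $\delta'$ with probability at most $\exp\{N^d(\kappa-\delta'/\gep)\}$. The omitted sites contribute $O(\gep)$.

We apply this to $(\eta(0)-\eta(\mathbf e_i))^2$, $c^+$ and $c^-$, whose averages are $2\sigma$, $C$ and $A$. Fix $\gep$ so small that these errors are negligible and that $\rho*\iota_\gep$ is close to $\rho$ in $L^1$. The translates of $\iota_\gep$, restricted to $\bar\Omega$, form a compact family. So if $\cU$ is small and $N$ is large, $X^N\in\cU$ forces $\bar\eta_s^{\gep N}(x)$ to be uniformly close to $\rho_s*\iota_\gep(x/N)$. The remaining terms of \eqref{density} are continuous functions of $X^N$.
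\end{proof}

\section{Large deviation upper bound}
\label{sec:upper}

We first prove a bound near each point of $\cE$, and then pass to general sets by exponential tightness.

\subsection{The local upper bound}

\begin{lem}\label{lem:dual}
Let $\rho:[0,T]\times\Omega\to[0,1]$ be measurable and let $\Upsilon$ be a linear form on smooth pairs $(E,G)$. If $\sup(\Upsilon-\cH_\rho)<\infty$, then
$$
\Upsilon(E,G)=\iint\big(m\cdot E+k^+G^++k^-G^-\big)
$$
for some $m\in L^2$ and $k^\pm\in L^1$, and $\sup(\Upsilon-\cH_\rho)=\iint\cL(\rho,m,k^+,k^-)$.
\end{lem}

\begin{proof}
The supremum splits into three non-negative terms. The one in $E$ is computed by the Riesz theorem in $L^2(\sigma(\rho)\,dt\,dx)$. The part of $\Upsilon$ acting on $G^+$ is bounded on $\{\|G^+\|_\infty\le1\}$, so it is a finite signed measure. By bounded pointwise approximation, the supremum is unchanged if $G^+$ ranges over bounded Borel functions. Multiples of indicators of Lebesgue null sets show that the measure has a density $k^+$. Optimizing pointwise over $|G^+|\le n$ and letting $n\to\infty$ gives $\iint\Theta(k^+|C(\rho))$. The term in $G^-$ is identical.
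\end{proof}

\begin{prop}\label{prop:locupper}
For $X\in\cE$ and $L<I_0(X)$ there is a neighbourhood $\cU$ of $X$ such that $\sup_\eta\p^N_\eta[X^N\in\cU]\le\e^{-LN^d}$ for large $N$.
\end{prop}

\begin{proof}
If $\gp$ vanishes on $\partial\Lambda_N/N$, then $X^N$ satisfies \eqref{conservation} exactly, with the discrete gradient $\nabla^N\gp$ in place of $\nabla\gp$. For $\gp\in C_c^\infty(\Omega)$, the functions $\nabla^N\gp$ converge uniformly, so they lie in a compact family. Also $0\le\bra\rho^N_t,\gp\ket\le\int_\Omega\gp+o(1)$ for continuous $\gp\ge0$. It follows that some neighbourhood of $X$ contains no realization of $X^N$ for large $N$, unless $\rho_t\in\cM_0$ for all $t$, $Q_0=0$, $K_0^\pm=0$ and \eqref{conservation} holds. We assume these properties from now on.

Take $W=N\sum_e(\eta(y)-\eta(x))E_e$ in Lemma \ref{lem:FK}. By \eqref{onebond}, the supremum over $u$ is at most $\sum_eE_e^2$. By Proposition \ref{prop:local}, the conclusion thus holds as soon as
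$$
\Xi(\rho,E)-\iint|E|^2>L+\kappa_0+1
$$
for some $E$. If there is no such $E$, the Riesz theorem shows that $\rho-b$, extended by zero, has a square integrable gradient on $[0,T]\times\bbR^d$ (on the torus no extension is needed). Since $\Omega$ is Lipschitz, this is the energy condition.

Under the energy condition we have $\sup_{E,G}J_{E,G}(X)=I_0(X)$. Indeed, for $X\in\cA$ the supremum is at most $I_0(X)$, by pointwise optimization. Conversely, if it is finite, Lemma \ref{lem:dual} gives $[Q,E]=\iint(m-\frac12\nabla\rho)\cdot E$ and $[K^\pm,G^\pm]=\iint k^\pm G^\pm$. By right continuity $X\in\cA$, and the supremum equals $I_0(X)$. Choose $E,G$ with $J_{E,G}(X)>L$. The conclusion follows from Proposition \ref{prop:local} and Markov's inequality, since $Z^{E,G}$ has mean one.
\end{proof}

\subsection{The upper bound for closed sets}

Let $\omega(r)=[\log(\e+1/r)]^{-1/2}$ and $\Delta_N=T/\lceil N^{3/2}\rceil$. Define
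$$
\cK_N(a)=\Big\{X:\ \sup_t\|X_t\|\le a,\ \ \|X_t-X_s\|_*\le a\,\omega(|t-s|+2\Delta_N)\ \text{ for all }s,t\Big\},
$$
and define $\cK(a)$ in the same way with $\Delta_N$ replaced by $0$. By the Arzel\`a--Ascoli argument, $\cK(a)$ is compact and every sequence $X_N\in\cK_N(a)$, $N\to\infty$, has a limit point in $\cK(a)$. So every open set containing $\cK(a)$ contains $\cK_N(a)$ for large $N$.

\begin{lem}\label{lem:tight}
For each $L$ there is $a$ such that $\sup_\eta\p^N_\eta[X^N\notin\cK_N(a)]\le\e^{-LN^d}$ for large $N$.
\end{lem}

\begin{proof}
Let $s<t$ be multiples of $\Delta_N$. Apply Lemma \ref{lem:FK} on $[s,t]$ with $W=0$ and $h_e=\pm1/(N\sqrt{t-s})$, and sum over all choices of signs. This gives
$$
\p^N_\eta\big[\|Q^N_t-Q^N_s\|>a\sqrt{t-s}\big]\le\e^{(\kappa-a/\kappa)N^d}.
$$
The number of Glauber flips in $[s,t]$ is dominated by a Poisson variable with mean $\kappa N^d(t-s)$. The exponential Chebyshev inequality with parameter $\omega(t-s)^{-2}$ gives the same bound for the event $\|K^{\pm,N}_t-K^{\pm,N}_s\|>a\,\omega(t-s)^2$. There are only polynomially many pairs $(s,t)$.

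In a time interval of length $\Delta_N$, the number of exchanges is dominated by a Poisson variable with mean of order $N^{d+1/2}$. Outside a superexponentially small event, $Q^N$ therefore varies by at most $\kappa N^{-1/2}$ in each such interval. The $K^{\pm,N}$ are monotone. So, with the required probability and for a suitable $a'$, the increments of all the currents between any times $s,t$ have total variation at most $a'r^2$, where $r=\omega(|t-s|+2\Delta_N)$.

Finally, let $\|\gp\|_\infty+{\rm Lip}(\gp)\le1$. Multiply $\gp$ by a cut-off with Lipschitz constant $1/r$ which vanishes within distance $r$ of $\partial\Omega$ and equals $1$ beyond distance $2r$. The discrete conservation law gives $|\bra\rho^N_t-\rho^N_s,\gp\ket|\le\kappa r+\kappa a'r$.
\end{proof}

Given a measurable set $B$, cover $\bar B\cap\cK(a)$ by finitely many neighbourhoods from Proposition \ref{prop:locupper}. Around a point with $\rho_0\ne\gamma$, use instead a neighbourhood that $X^N$ avoids for large $N$. Together with the complement of $\bar B$, these sets cover $\cK_N(a)$ for large $N$. Lemma \ref{lem:tight} then gives the inequality in Theorem \ref{thm:upper}. The properties of $I_0$ are proved in Section \ref{sec:end}.

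\section{Large deviation lower bound}
\label{sec:lower}

It suffices to show that, for each $X$ with $I(X|\gamma)<\infty$ and each neighbourhood $\cU$ of $X$,
\begin{equation}\label{loclower}
\liminf_{N\to\infty}N^{-d}\log\p^N_{\eta^N}[X^N\in\cU]\ge-I_0(X).
\end{equation}

\subsection{Lower bound for regular trajectories}

We say that $X\in\cA$ has {\it controls} $(E,f^+,f^-)$ if
$$
m=\sigma(\rho)E,\qquad k^+=f^+C(\rho),\qquad k^-=f^-A(\rho).
$$
Its density is then a weak solution of
\begin{equation}\label{tilted}
\partial_t\rho=\tfrac12\Delta\rho-\dv(\sigma(\rho)E)+f^+C(\rho)-f^-A(\rho),
\end{equation}
and
\begin{equation}\label{cost}
I_0(X)=\iint\Big\{\tfrac12\sigma(\rho)|E|^2+C(\rho)\Theta(f^+|1)+A(\rho)\Theta(f^-|1)\Big\}.
\end{equation}
By Lemmas \ref{lem:exist} and \ref{lem:stable}, bounded controls with $f^\pm\ge0$ determine exactly one such path starting from $\gamma$. (In Lemma \ref{lem:exist}, extend $\sigma$, $A$, $C$ by their boundary values outside $[0,1]$.) Let $\cS_\gamma$ be the set of paths starting from $\gamma$ with controls $(E,\e^{G^+},\e^{G^-})$, where $E,G$ are smooth.

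\begin{prop}\label{prop:regular}
The bound \eqref{loclower} holds for $X\in\cS_\gamma$.
\end{prop}

\begin{proof}
Let $E,G$ be the functions attached to $X$, and let $\tilde\p=Z^{E,G}\p^N_{\eta^N}$. For $Y\in\cA$ with data $(\rho,m,k^\pm)$,
$$
I_0(Y)-J_{E,G}(Y)=\iint\Big\{\frac{|m-\sigma(\rho)E|^2}{2\sigma(\rho)}+\Theta\big(k^+|\e^{G^+}C(\rho)\big)+\Theta\big(k^-|\e^{G^-}A(\rho)\big)\Big\}.
$$
Among the paths starting from $\gamma$, this vanishes only at $Y=X$. Hence every $Y\neq X$ has a neighbourhood whose $\tilde\p$-probability tends to $0$. If $I(Y|\gamma)=\infty$, this follows from the local upper bound and \eqref{CS}. Otherwise it follows from Propositions \ref{prop:local} and \ref{prop:locupper}, from \eqref{CS}, and from $J_{E,G}(Y)<I_0(Y)$.

By \eqref{CS} and Lemma \ref{lem:tight}, $\tilde\p[X^N\in\cK_N(a)]\to1$ for large $a$. A finite covering of $\cK(a)\setminus\cU$ thus shows that $\tilde\p[X^N\in\cU]\to1$. If $\cU$ is small enough, Proposition \ref{prop:local} and \eqref{CS} give
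$$
\p^N_{\eta^N}[X^N\in\cU]\ge\e^{-N^d(J_{E,G}(X)+\delta)}(1-o(1)),
$$
and $J_{E,G}(X)=I_0(X)$.
\end{proof}

\subsection{Approximation for general trajectories}
\label{sec:approx}

We call $\gamma$ {\it absorbing} if $\Omega$ is the torus and either $\gamma\equiv0$ and $C(0)=0$, or $\gamma\equiv1$ and $A(1)=0$. With Proposition \ref{prop:regular}, the next statement proves \eqref{lower} for all other profiles.

\begin{prop}\label{prop:dense}
Suppose that $\gamma$ is not absorbing and $I(X|\gamma)<\infty$. For every neighbourhood $\cU$ of $X$ and every $\gep>0$ there is $X'\in\cS_\gamma\cap\cU$ with $I_0(X')\le I_0(X)+\gep$.
\end{prop}

A path of finite cost is continuous for $\|\cdot\|_*$ and has $m\in L^2$ and $k^\pm\ge0$. Since $\Theta(k|a)\ge\Theta(k|\bar c)-\bar c$ for $a\le\bar c$, it also satisfies
\begin{equation}\label{LlogL}
\iint k^\pm\log(1+k^\pm)<\infty .
\end{equation}
We prove the proposition by three successive approximations, after two lemmas. The first lemma replaces the concavity of $A$ and $C$.

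\begin{lem}\label{lem:convex}
Let $X,\bar X$ have finite cost and let $0<\theta\le1/2$. Then $X^\theta=(1-\theta)X+\theta\bar X$ satisfies
$$
I_0(X^\theta)\le(1-\theta)I_0(X)+\theta I_0(\bar X)+\kappa\,\theta\log\frac1\theta\iint\big(1+k^++k^-+\bar k^++\bar k^-\big).
$$
The same bound holds on any time subinterval.
\end{lem}

\begin{proof}
The set $\cA$ is convex, and so is $(\alpha,m)\mapsto|m|^2/\sigma(\alpha)$. Evaluated at $\rho^\theta=(1-\theta)\rho+\theta\bar\rho$, each monomial in \eqref{bernstein} is a product of $D$ factors, each a sum of two non-negative terms. Keeping only the two extreme terms of the expansion gives
\begin{equation}\label{super}
C(\rho^\theta)\ge(1-\theta)^DC(\rho)+\theta^DC(\bar\rho),
\end{equation}
and the same holds for $A$. For $k^\theta=(1-\theta)k+\theta\bar k$, the log-sum inequality then yields
$$
k^\theta\log\frac{k^\theta}{C(\rho^\theta)}\le(1-\theta)k\log\frac k{(1-\theta)^{D-1}C(\rho)}+\theta\bar k\log\frac{\bar k}{\theta^{D-1}C(\bar\rho)} .
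$$
To conclude, use $(1-\theta)\log\frac1{1-\theta}\le\theta$ and $|C(\rho^\theta)-(1-\theta)C(\rho)-\theta C(\bar\rho)|\le\kappa\theta$.
\end{proof}

Let $\bar X$ be the hydrodynamic path from $\gamma$, which has controls $(0,1,1)$ and zero cost. Let $v$ solve $\partial_tv=\frac12\Delta v$ with initial condition $\gamma$ and boundary condition $b$.

\begin{lem}\label{lem:flows}
One has $\iint|\nabla v|^2/\sigma(v)<\infty$. If $\gamma$ is not absorbing, then $\bar\rho$ is bounded away from $0$ and $1$ on $[\tau,T]\times\Omega$ for each $\tau>0$.
\end{lem}

\begin{proof}
Let $\lambda_\gep(\alpha)=\log\frac{\alpha+\gep}{1-\alpha+\gep}$. Its primitives are bounded on $[0,1]$ uniformly in $\gep$. Testing the heat equation with $\lambda_\gep(v)-\lambda_\gep(b)$ gives
$$
\iint\lambda_\gep'(v)|\nabla v|^2\le\kappa+\iint\nabla v\cdot\nabla\lambda_\gep(b)\le\kappa' ,
$$
and $\lambda'_\gep$ increases to $1/\sigma$ as $\gep\downarrow0$.

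Both $\bar\rho$ and $1-\bar\rho$ are supersolutions of $\partial_tw=\frac12\Delta w-\bar c\,w$. Let $P_t$ be the heat semigroup of $\bbR^d$ or of the torus. With reservoirs, take a closed ball $B$ disjoint from $\bar\Omega$. The function $b_0\e^{-\bar ct}P_t1_B$ solves this equation, vanishes in $\Omega$ at $t=0$, and is at most $b_0$. By the weak maximum principle it lies below $\bar\rho$ and $1-\bar\rho$, and it is positive on $[\tau,T]\times\bar\Omega$.

On the torus we get in the same way $\bar\rho_t\ge\e^{-\bar ct}P_t\gamma$, which is enough unless $\gamma\equiv0$. In that case $\bar\rho$ solves $\bar\rho'=C(\bar\rho)-A(\bar\rho)\ge-\bar c\bar\rho$ with $\bar\rho'(0)=C(0)>0$, so it is positive for $t>0$. The bound on $1-\bar\rho$ is symmetric.
\end{proof}

\subsubsection{Bounding the density away from $0$ and $1$}

We first delay the path by running the heat equation forwards and backwards, a device used in \cite{BLM,FLM}. Define $X^\tau$ as follows.
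\begin{itemize}
\item On $[0,\tau]$ its density is $v_t$, with $j=-\frac12\nabla v_t$ and $k^\pm=0$.
\item On $[\tau,2\tau]$ its density is $v_{2\tau-t}$, with $j=\frac12\nabla v_{2\tau-t}$ and $k^\pm=0$.
\item On $[2\tau,T]$ we set $X^\tau_t=X_{t-2\tau}$.
\end{itemize}
The integrated currents vanish at time $2\tau$, so $X^\tau\in\cA$. As $\tau\to0$ we have $X^\tau\to X$, and by Lemma \ref{lem:flows}
$$
I_0(X^\tau)\le I_0(X)+\kappa\tau+\int_0^\tau\!\!\int_\Omega\frac{|\nabla v|^2}{2\sigma(v)}=I_0(X)+o(1).
$$
For fixed $\tau$, the path $(1-\theta)X^\tau+\theta\bar X$ tends to $X^\tau$ as $\theta\to0$. By Lemma \ref{lem:convex}, its cost is at most $I_0(X^\tau)+o(1)$. On $[0,\tau]$ it has $m=0$ and, by \eqref{super}, $k^+=\theta C(\bar\rho)\le\theta^{1-D}C(\rho^\theta)$, with a similar bound for $k^-$. On $[\tau,T]$ its density is bounded away from $0$ and $1$, by Lemma \ref{lem:flows}.

We may therefore assume that, for some $\tau>0$ and some $0<\alpha<b_0/2$,
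\begin{equation}\label{twophase}
X\text{ has bounded controls on }[0,\tau],\qquad2\alpha\le\rho\le1-2\alpha\ \text{ on }[\tau,T].
\end{equation}

\subsubsection{Truncation of the fluxes}

Assume \eqref{twophase} and work on $[\tau,T]$, where $E=m/\sigma(\rho)$ is in $L^2$. Let $\chi_+$ be a non-increasing Lipschitz function, equal to $1$ on $]-\infty,1-2\alpha]$ and to $0$ on $[1-\alpha,\infty[$. Set $\chi_-(r)=\chi_+(1-r)$ and
$$
\varsigma=\sigma\chi_+\chi_-,\qquad E^n=E\,1_{\{|E|\le n\}},\qquad F^n(t,x,r)=(k^+\wedge n)\chi_+(r)-(k^-\wedge n)\chi_-(r).
$$
Lemma \ref{lem:exist} provides a solution $r^n$, with values in $[\alpha,1-\alpha]$, of
$$
\partial_tr^n=\tfrac12\Delta r^n-\dv(\varsigma(r^n)E^n)+F^n(\cdot,r^n),\qquad r^n_\tau=\rho_\tau .
$$
The function $F^n$ is non-increasing in $r$. Moreover $\varsigma(\rho)=\sigma(\rho)$, and $F^n(\cdot,\rho)\to k^+-k^-$ in $L^1$. By Lemma \ref{lem:stable}, $r^n\to\rho$ in $L^1(\Omega)$ uniformly in time, and $\nabla r^n\to\nabla\rho$ in $L^2$.

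Let $X^n\in\cA$ agree with $X$ on $[0,\tau]$ and be given afterwards by
$$
\rho^n=r^n,\qquad m^n=\varsigma(r^n)E^n,\qquad k^{\pm,n}=(k^\pm\wedge n)\chi_\pm(r^n).
$$
Then $m^n\to m$ and $k^{\pm,n}\to k^\pm$ in measure, with $|m^n|\le|E|$ and $0\le k^{\pm,n}\le k^\pm$. In particular $X^n\to X$.

If $C\equiv0$, then $k^{+,n}=k^+=0$. Otherwise $C$ is bounded below on $[\alpha,1-\alpha]$. The same alternative holds for $A$. In all cases $X^n$ has bounded controls, and on $[\tau,T]$
$$
\cL(r^n,m^n,k^{+,n},k^{-,n})\le\kappa\Big(1+|E|^2+\sum_\pm k^\pm\log(1+k^\pm)\Big),
$$
with $\kappa$ depending on $\alpha$ but not on $n$. By \eqref{LlogL} and dominated convergence, $I_0(X^n)\to I_0(X)$.

\subsubsection{Approximation by paths in $\cS_\gamma$}

It remains to treat a path $X$ with bounded controls $(E,f^\pm)$. Choose smooth $E^n$ and smooth $f^{\pm,n}>0$, uniformly bounded, which converge almost everywhere to $E$ and $f^\pm$. Let $X^n\in\cS_\gamma$ be the corresponding paths. The reaction terms in \eqref{tilted} are Lipschitz in $\rho$ uniformly in $n$, so Lemma \ref{lem:stable} gives $X^n\to X$. Bounded convergence in \eqref{cost} gives $I_0(X^n)\to I_0(X)$. This proves Proposition \ref{prop:dense}.\qed

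\subsection{Absorbing profiles}

We now work on the torus. We write $V=N^d$ and denote by $|\eta|$ the number of particles. By particle-hole symmetry, it is enough to consider $\gamma\equiv0$ with $C(0)=0$. If $C\equiv0$, the only path of finite cost is the zero path, which lies in $\cS_\gamma$. We thus assume $p=p_+\ge1$.

Suppose that $|\eta^N|<p$ for infinitely many $N$. For these $N$ no creation ever occurs, so the open set $\{\bra K^+_T,1\ket>0\}$ has probability zero. This set contains the path $\rho_t\equiv t\wedge\frac12$, $j=0$, $k^+=1_{\{t<1/2\}}$, $k^-=0$. Its cost is finite, because $\log C$ is integrable near $0$. Hence \eqref{lower} fails. The converse rests on the following estimate.

\begin{prop}\label{prop:nucleation}
Assume $p\le|\eta^N|=o(V)$. There is $\kappa_1$ such that, for all $\tau\in\,]0,T]$ and all $\delta>0$ small enough depending on $\tau$,
$$
\p^N_{\eta^N}\big[\,|\eta_\tau|=\lceil\delta V\rceil\,\big]\ge\e^{-\kappa_1\tau V}\qquad\text{for large }N .
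$$
\end{prop}

We first show that doubling a density which is not too small is cheap.

\begin{lem}\label{lem:doubling}
There are $\delta_0,\kappa>0$ such that the following holds for large $N$. If $|\eta|=n=\varrho V$ with $(\log N)^{-2}\le\varrho\le\delta_0$, and if $n<n'\le2n$, then
$$
\p^N_\eta\big[\,|\eta_t|=n'\text{ for some }t\le\varrho\,\big]\ge\tfrac12\exp\{-\kappa V\varrho\log(1/\varrho)\}.
$$
\end{lem}

\begin{proof}
Let $R=\sum_xc_x^+$ be the total creation rate, and take $\delta_0\le\min(1/4,T)$.

\medskip\noindent
{\bf Step 1.} We claim that, if $u$ is supported on a set $\{|\eta|=n''\}$ with $n\le n''\le2n$, then
\begin{equation}\label{patterns}
N^2\cD(u)\le V\varrho^{-2}\quad\Longrightarrow\quad\mu_u(R)\ge V\varrho^{4D+1}.
\end{equation}
Put
$$
q=V^{-1}\sum_{e=(x,y)}\mu_u[\eta(x)\ne\eta(y)],\qquad\pi(z)=V^{-1}\sum_x\mu_u[\eta(x)\ne\eta(x+z)].
$$
The average of $\pi$ over the torus is $2\frac{n''}V(1-\frac{n''}V)\ge\varrho$, while $\pi(\pm\mathbf e_i)\le q$. Let $z,z'$ be non-zero neighbours. We compare $\pi(z)$ and $\pi(z')$ by exchanging the sites $x+z$ and $x+z'$. The function $u^2-(u^e)^2$ vanishes unless the occupations at the two ends of $e$ differ. The Cauchy--Schwarz inequality therefore gives
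$$
|\pi(z)-\pi(z')|\le\frac1V\sum_e\sum_\eta|u^2-(u^e)^2|\le4\sqrt{q\,\cD(u)/V}\le\frac{4\sqrt q}{N\varrho}.
$$
Summing along geodesics, we find $\varrho\le q+4d\sqrt q/\varrho$. As $q\le d$, this implies $q\ge\varrho^4/\kappa$.

Now apply Lemma \ref{lem:static} with $\ell=\sqrt N$. The error per site is $O(N^{-1/3})$, which is negligible compared with any fixed power of $\varrho$. The choice $\psi=\sum_i(\eta(0)-\eta(\mathbf e_i))^2$ shows that $V^{-1}\sum_x\mu_u(\sigma(\bar\eta^\ell(x)))\ge\varrho^4/\kappa$. By \eqref{bernstein}, $C\ge\sigma^D/\kappa$. The choice $\psi=c^+$ and Jensen's inequality then give $\mu_u(R)\ge V\varrho^{4D}/\kappa$. This proves \eqref{patterns} if $\delta_0$ is small.

\medskip\noindent
{\bf Step 2.} Let $\lambda=\varrho^{-4D-3}$. Define $W=-\lambda R$ on $\{n\le|\eta|\le2n\}$ and $W=-V\varrho^{-2}$ elsewhere. On the torus, the quadratic form $\mu_u(W)-N^2\cD(u)$ does not couple different particle numbers. By \eqref{patterns}, its supremum is thus at most $-V\varrho^{-2}$. Lemma \ref{lem:FK} with $t=\varrho$ shows that the event
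$$
B=\Big\{n\le|\eta_t|\le2n\text{ for all }t\le\varrho,\quad\int_0^\varrho R(\eta_t)\,dt\le V/\lambda\Big\}
$$
has probability at most $\exp\{V(\kappa_0+1-1/\varrho)\}$.

\medskip\noindent
{\bf Step 3.} Let $\zeta$ be the minimum of $\varrho$ and the first time at which $|\eta_t|=n'$. Up to time $\zeta$, suppress the annihilations and multiply the creation rates by $4\lambda$. Call the new law $\tilde\p$. Under $\tilde\p$ at most $n$ creations occur before $\zeta$, so
$$
\frac{d\tilde\p}{d\p^N_\eta}\le Y:=(4\lambda)^n\e^{\bar cV\varrho}\le\exp\{\kappa V\varrho\log(1/\varrho)\},\qquad 4\lambda\,\tilde\bbE\int_0^\zeta R(\eta_t)\,dt\le n .
$$
If $n'$ is not reached by time $\varrho$, then either $\int_0^\zeta R\,dt>V/\lambda$ or $B$ occurs. The $\tilde\p$-probability of this is at most $\varrho/4+Y\,\p^N_\eta[B]$, which is less than $1/2$ if $\delta_0$ is small. The lemma follows on dividing by $Y$.
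\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nucleation}]
We realize the exchanges by Poisson clocks on the edges, and the flips by thinning independent clocks of rate $\bar c$ at the sites. We concatenate three stages by the strong Markov property. The first two are skipped if $|\eta^N|\ge V/(\log N)^2$.

\medskip\noindent
{\bf Step 1.} {\it Gathering $p$ particles.} Mark $p$ particles. For $d\ge2$ we only use that they lie within distance $O(N)$ of the origin. For $d=1$ we bring them within distance $O(N^{7/8})$.

With probability $\e^{-\bar c\tau V/4}$ no flip clock rings in $[0,\tau/4]$. On this event the set $\xi_t$ of marked particles is an exclusion process with $p$ particles. Let $|x|$ be the distance from $x$ to $0$, and set
$$
g(\xi)=-N^{-2}\sum_{x\in\xi}|x|^2,\qquad z(\xi)=\max_{x\in\xi}|x| .
$$
A jump changes $g$ by an amount $\nabla g$ with $|\nabla g|\le1/N$. The discrete Laplacian of $-|x|^2$ is at least $-2$, so the generator applied to $g$ is at least $-p$.

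Multiply the rate of each jump by $1+N^{1/4}\nabla g$. Up to time $\tau/4$, the new law $\tilde\p$ has relative entropy at most $p\tau\sqrt N$. If $z>p$, one of the $p$ sites next to the farthest marked particle, on the side of the origin, is not in $\xi$. So some allowed jump has $\nabla g\ge(z-p)/N^2$. The new generator applied to $g$ is therefore at least
$$
-p+\tfrac12N^{1/4}(z-p)_+^2/N^2 .
$$
Since $-p/4\le g\le0$, Dynkin's formula yields a time $t_1\le\tau/4$ with $\tilde\bbE(z(\xi_{t_1})-p)_+^2=O(N^{7/4})$. Thus $z(\xi_{t_1})=O(N^{7/8})$ with $\tilde\p$-probability at least $1/2$. By the entropy inequality, this event has probability at least $\e^{-O(\sqrt N)}$ for the original exclusion process.

\medskip\noindent
{\bf Step 2.} {\it Reaching $\lceil V/(\log N)^2\rceil$ particles.} The total jump rate is at most $\kappa N^{d+2}$, and the non-zero rates are bounded below. Hence any prescribed sequence of $J$ allowed transitions forms the first $J$ jumps, and is completed within time $JN^{-d-2}$, with probability at least $N^{-\kappa J}$. It suffices to find a suitable sequence with $J\log N=o(V)$.

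Fix an integer $r\ge2M+1$ with $3r^d/4\ge D$ and $r^d\ge p+D+r^{d-1}$. By transpositions along paths, we first put $p$ particles in a cube of side $r$. This takes $O(N^{7/8})$ exchanges if $d=1$, and $O(N)$ exchanges if $d\ge2$.

Suppose now that $|\eta|\le V/4$ and that some cube of side $r$ contains at least $p$ particles. We claim that some cube contains at least $p$ particles and at least $D$ holes. By averaging, there is a cube with at least $3r^d/4$ holes. Slide the first cube towards it by unit steps, and stop as soon as it has at least $D$ holes. If it has moved, it has fewer than $D+r^{d-1}$ holes, hence at least $p$ particles. This proves the claim.

In this cube, a bounded number of exchanges produces a pattern with $c^+>0$, and we create a particle. The cube still contains at least $p$ particles, so we can iterate. Each new particle costs $O(1)$ transitions, and therefore $J\log N=o(V)$.

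\medskip\noindent
{\bf Step 3.} {\it Reaching $\lceil\delta V\rceil$ particles.} Apply Lemma \ref{lem:doubling} repeatedly, doubling the number of particles except possibly at the last step. There are $O(\log\log N)$ steps. Their total duration is at most $2\delta$, and their probability is at least $\exp\{-\kappa V\delta\log(1/\delta)-o(V)\}$. Finally, require that no flip clock rings from then until time $\tau$, which has probability at least $\e^{-\bar c\tau V}$. It remains to take $\delta\le\min(\delta_0,\tau/4)$ with $\delta\log(1/\delta)\le\tau$.
\end{proof}

We can now prove \eqref{loclower} for $\gamma\equiv0$ and $|\eta^N|\ge p$. By Lemma \ref{lem:tight} it is enough to consider balls for $|\cdot|_*$. Fix $X$ with $I(X|0)<\infty$, and $\gep>0$. We claim that, for all small $\delta$ and then all large $N$,
\begin{equation}\label{restart}
\min_{|\eta|=\lceil\delta V\rceil}\p^N_\eta\big[\,|X^N-X|_*<\gep\,\big]\ge\e^{-V(I_0(X)+\gep)}.
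\end{equation}
Let $\gamma'$ be any profile of mass $\delta$. Let $H$ be the path with density $v_t=P_t\gamma'$ and with $m=0$, $k^\pm=0$. The heat kernel bounds give $\sup_t\|H_t\|\le\kappa\delta$, and $v_t\le\kappa\theta^{-d/2}\delta$ for $t\ge\theta$, $\theta\le1$. For given $\theta$ and small $\delta$, we thus have $v_t\le\theta$ on $[\theta,T]$. Put
$$
X'_t=(1-\theta)X_{(t-\theta)_+}+H_t .
$$
On $[0,\theta]$ this path costs at most $2\bar c\theta$. On $[\theta,T]$ it is a convex combination of the delayed path $X$ and of $H/\theta$, which costs at most $2\bar cT$. Choose $\theta$ small and then $\delta$ small. By Lemma \ref{lem:convex}, $I(X'|\gamma')\le I_0(X)+\gep/2$ and $|X'-X|_*<\gep/2$, whatever $\gamma'$ is. If \eqref{restart} failed for infinitely many $N$, a subsequence of the minimizing configurations would be associated with some such $\gamma'$. As $\gamma'$ is not absorbing, this would contradict the lower bound of Section \ref{sec:approx}. The claim follows.

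Now take $\tau$ small, and then $\delta$ small. By Proposition \ref{prop:nucleation} and Lemma \ref{lem:tight} with $L=1$, the event
$$
|\eta_\tau|=\lceil\delta V\rceil,\qquad\sup_{t\le\tau}\|X^N_t\|_*\le\gep
$$
has probability at least $\frac12\e^{-\kappa_1\tau V}$ for large $N$. We may also assume that $\|X_t-X_s\|_*\le\gep$ for $|t-s|\le\tau$. The Markov property at time $\tau$ and \eqref{restart} give
$$
\p^N_{\eta^N}\big[\,|X^N-X|_*\le3\gep\,\big]\ge\tfrac12\exp\{-V(I_0(X)+\gep+\kappa_1\tau)\}.
$$
Since $\gep$ and $\tau$ are arbitrarily small, Theorem \ref{thm:lower} is proved.\qed

\subsection{End of the proofs of Theorems \ref{thm:upper} and \ref{thm:product}}
\label{sec:end}

Every profile has an associated sequence of configurations that are not trapped. Let $L<I_0(X)$ and let $\cU$ be given by Proposition \ref{prop:locupper}. Applying Theorem \ref{thm:lower} at each point of $\cU$ shows that $I_0\ge L$ on $\cU$. So $I_0$ is lower semicontinuous. In the same way, Lemma \ref{lem:tight} and Theorem \ref{thm:lower} show that $\{I_0<L\}\subset\cK(a)$. So the level sets are compact.

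Under the product measure, $\rho_0^N$ satisfies the classical large deviation principle with rate $h_\gamma$. Proposition \ref{prop:locupper} and Lemma \ref{lem:tight} are uniform in $\eta$, so they give the upper bound in Theorem \ref{thm:product}.

For the lower bound, fix $X$ of finite cost, a neighbourhood $\cU$ and $\gep>0$. There is a neighbourhood $\mathcal V$ of $\rho_0$ such that
$$
\p^N_\eta[X^N\in\cU]\ge\e^{-N^d(I_0(X)+\gep)}
$$
for all large $N$ and all $\eta$ which are not trapped and have their empirical density in $\mathcal V$. Otherwise a diagonal sequence would contradict Theorem \ref{thm:lower}. It remains to bound from below the probability of these configurations, and trapping matters only if $\rho_0\equiv0$ or $\rho_0\equiv1$ on the torus. In that case $\mathcal V$ contains constant profiles with values in $]0,1[$ whose cost $h_\gamma$ is arbitrarily close to $h_\gamma(\rho_0)$. For large $N$, small neighbourhoods of such profiles contain no trapped configuration.\qed

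\section{The net currents and the density large deviations}
\label{sec:density}

Since $I_0$ has compact level sets, the contraction principle \cite[Theorem 4.2.1]{DZ} applies. We identify the two contracted rate functions.

\medskip\noindent
{\bf The net currents.} Let $K=K^+-K^-$ and $k=k^+-k^-$. The minimum of $\Theta(k^+|C)+\Theta(k^-|A)$ for given $k$ is attained at $k^\pm=\frac12(\sqrt{k^2+4AC}\pm k)$. It equals
$$
\Phi(\rho,k)=\sup_{g\in\bbR}\big\{kg-C(\rho)(\e^g-1)-A(\rho)(\e^{-g}-1)\big\}.
$$
The dynamical rate function of $(\rho,Q,K)$ is therefore
$$
\iint\Big\{\frac{|\partial_tQ+\frac12\nabla\rho|^2}{2\sigma(\rho)}+\Phi(\rho,\partial_tK)\Big\}
$$
on the image of $\cA$, and $\infty$ elsewhere. The proof of Lemma \ref{lem:dual}, with $G^-=-G^+$, shows that on paths satisfying the energy condition and the conservation law this equals the supremum of $J_{E,G}$ over $E$ and $G^+=-G^-$. For $\Omega=\,]-1,1[$ every $E$ is a gradient, and we recover the functional of \cite{BL}.

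\medskip\noindent
{\bf The density.} Let $\rho$ satisfy the energy condition. For $H\in C_c^\infty([0,T]\times\Omega)$ set
$$
\Upsilon_\rho(H)=\bra\rho_T,H_T\ket-\bra\rho_0,H_0\ket-\iint\rho\,\partial_tH+\frac12\iint\nabla\rho\cdot\nabla H,
$$
and define
$$
\cF(\rho)=\sup_H\big\{\Upsilon_\rho(H)-\cH_\rho(\nabla H,(H,-H))\big\}.
$$
If the energy condition fails, set $\cF(\rho)=\infty$. On the one-dimensional torus this is the functional of \cite{LT}.

\begin{prop}
For every path $\rho$, one has $\inf_{Q,K^+,K^-}I_0(\rho,Q,K^+,K^-)=\cF(\rho)$.
\end{prop}

\begin{proof}
For $X\in\cA$, the conservation law shows that the expression maximized in $\cF$ equals $J_{\nabla H,(H,-H)}(X)$, which is at most $I_0(X)$.

Conversely, assume $\cF(\rho)<\infty$. View $\Upsilon_\rho$ as a linear form on the subspace of pairs $(\nabla H,(H,-H))$. There it is dominated by the finite convex function $\cF(\rho)+\cH_\rho$. By the Hahn--Banach theorem, it extends to all smooth pairs $(E,G)$ with the same domination. Lemma \ref{lem:dual} gives $m,k^\pm$ with $\iint\cL(\rho,m,k^+,k^-)\le\cF(\rho)$ and
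$$
\Upsilon_\rho(H)=\iint\big(m\cdot\nabla H+(k^+-k^-)H\big).
$$
With $j=m-\frac12\nabla\rho$, this identity and the right continuity of $\rho$ give \eqref{conservation}. The resulting path lies in $\cA$ and costs at most $\cF(\rho)$.
\end{proof}

\section{Appendix: Existence and stability of weak solutions}

Let $\varsigma:\bbR\to\bbR$ be bounded and Lipschitz. We consider
\begin{equation}\label{pde}
\partial_tr=\tfrac12\Delta r-\dv(\varsigma(r)E)+F(t,x,r),\qquad r_0=\gamma .
\end{equation}
A weak solution is a bounded function $r$, weakly continuous in time, with $r-b\in L^2([0,T],H^1_0(\Omega))$ and $F(\cdot,r)\in L^1$, which satisfies \eqref{pde} when tested against $C_c^\infty(\Omega)$ and integrated over any $[0,t]$. The two lemmas below apply on any time interval.

\begin{lem}\label{lem:exist}
Let $E$ and $F$ be bounded and measurable, with $F$ uniformly Lipschitz in $r$. Suppose that $\gamma$ and $b$ take values in $[\alpha,\beta]$, that $\varsigma=0$ outside $]\alpha,\beta[$, and that $F\ge0$ for $r\le\alpha$ and $F\le0$ for $r\ge\beta$. Then \eqref{pde} has a weak solution with values in $[\alpha,\beta]$.
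\end{lem}

\begin{proof}
To $y\in L^2([0,T]\times\Omega)$ associate the variational solution of the linear heat equation with data $\gamma,b$ and source $-\dv(\varsigma(y)E)+F(\cdot,y)$. The difference $w$ of the images of $y$ and $y'$ satisfies
$$
\frac d{dt}\|w\|_2^2\le\|w\|_2^2+\kappa\|y-y'\|_2^2 .
$$
So the map is a contraction for the weight $\e^{-\lambda t}$ with $\lambda$ large, and it has a fixed point $r$. Testing the equation with $(r-\beta)_+$ and $(\alpha-r)_+$ shows that the $L^2$ norms of these functions do not increase. They vanish at $t=0$.
\end{proof}

The next lemma is a quantitative version of the uniqueness argument of \cite{LMS,FLM,BL}.

\begin{lem}\label{lem:stable}
Let $\rho$ be a $[0,1]$-valued weak solution of \eqref{pde} with $E\in L^2$ and with a source $F=S(t,x)\in L^1$. Let $r^n$ be $[0,1]$-valued weak solutions with the same $\varsigma$ and $\gamma$ and with data $E^n,F^n$. Assume that $E^n\to E$ in $L^2$, that $F^n(\cdot,\rho)\to S$ in $L^1$, and that $r\mapsto F^n(t,x,r)-Lr$ is non-increasing on $[0,1]$ for some $L\ge0$ independent of $n$. Then
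$$
\sup_{t\le T}\|r^n_t-\rho_t\|_{L^1(\Omega)}\to0,\qquad\iint|\nabla r^n-\nabla\rho|^2\to0 .
$$
In particular, taking constant sequences, \eqref{pde} has at most one $[0,1]$-valued weak solution if $E\in L^2$ and $F$ is uniformly Lipschitz in $r$.
\end{lem}

\begin{proof}
Put $w=r^n-\rho$ and $\Pi=\varsigma(r^n)E^n-\varsigma(\rho)E$. Let $U_\delta$ be the primitive of $\max(-1,\min(1,\cdot/\delta))$ that vanishes at $0$. For almost every $t$,
\begin{align*}
\int_\Omega U_\delta(w_t)={}&\frac1\delta\int_0^t\!\!\int_\Omega1_{\{|w|<\delta\}}\nabla w\cdot\big(\Pi-\tfrac12\nabla w\big)\\
&+\int_0^t\!\!\int_\Omega U_\delta'(w)\big(F^n(\cdot,r^n)-S\big).
\end{align*}
To justify this, extend $w$ and the terms of its equation by zero to negative times, and average over $[t-h,t]$. Test the averaged equation with $U'_\delta(w^h)\in H^1_0\cap L^\infty$, where $w^h$ is the average of $w$. As $h\to0$, the averaged flux converges in $L^2$ and the averaged source in $L^1$. The test function converges to $U'_\delta(w)$ boundedly in measure, and weakly in $L^2([0,T],H^1_0)$. This gives the identity.

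We have $|\Pi|\le\kappa|w||E|+\kappa|E^n-E|$ and $U'_\delta(w)\big(F^n(\cdot,r^n)-F^n(\cdot,\rho)\big)\le L|w|$. By Young's inequality,
\begin{multline*}
\int_\Omega U_\delta(w_t)+\frac1{4\delta}\int_0^t\!\!\int_\Omega1_{\{|w|<\delta\}}|\nabla w|^2
\le\frac\kappa\delta\iint\Big(1_{\{|w|<\delta\}}w^2|E|^2+|E^n-E|^2\Big)\\
+L\int_0^t\!\!\int_\Omega|w|+\iint|F^n(\cdot,\rho)-S| .
\end{multline*}
By weak lower semicontinuity, this holds for every $t$. Since $|w|\le U_\delta(w)+\delta/2$, Gronwall's lemma gives
$$
\limsup_{n\to\infty}\ \sup_{t\le T}\|w_t\|_{L^1(\Omega)}\le\kappa\,\delta\Big(1+\iint|E|^2\Big).
$$
Letting $\delta\to0$ proves the first assertion. For the second, take $\delta=2$ and note that $\iint w^2|E|^2\to0$ by dominated convergence.
\end{proof}

\end{document}
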